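\documentclass[letterpaper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbf{i}}
\newcommand{\e}{\varepsilon}
\newcommand{\flip}{\mathsf{X}}
\newcommand{\bra}[1]{\langle #1|}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Real}{Re}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theoremintro}{Theorem}
\renewcommand*{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Hankel determinants and GOE fluctuations of half-line open ASEP}
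\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Barraquand, Borodin, Corwin and Wheeler that the current of half-line open ASEP, started empty and with critical boundary rates, has Tracy--Widom GOE fluctuations. We show that at every time the current exceeds, by an amount of bounded mean, a random variable whose distribution function is the determinant of the identity minus a finite Hankel matrix. The algebraic part of the proof is a polynomial interpolation, and the analytic part is dominated convergence for one integral over a circle. Hall--Littlewood and Macdonald polynomials, correlation kernels and Fredholm Pfaffians are not used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A boundary can change the limit laws of a model in the Kardar--Parisi--Zhang class. On the whole line, the current of the asymmetric simple exclusion process (ASEP) with step initial data has GUE fluctuations \cite{TW09}. On a half-line fed by a reservoir, the fluctuations are GSE, GOE or Gaussian according to the strength of the reservoir. When particles jump in one direction only (TASEP), this can be proved through last passage percolation \cite{BBCS18}. The first result allowing jumps in both directions was the GOE limit at the critical point, obtained by Barraquand, Borodin, Corwin and Wheeler \cite{BBCW18}. The purpose of this paper is to prove their theorem by elementary means.

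We know of two earlier proofs, and both obtain ASEP as a limit of a stochastic six-vertex model. In \cite{BBCW18}, a $t$-boson lattice model is used to match the six-vertex model with a half-space Hall--Littlewood measure. A refined Littlewood identity \cite{BWZJ15, Rai18} transfers the problem to a Pfaffian Schur measure, whose correlation kernel is known \cite{BR05}. This gives a Fredholm Pfaffian, which is analyzed by steepest descent; its $2\times2$ matrix kernel has oscillating terms with no pointwise limit. He \cite{He24} treats much more general boundary rates. His proof also passes through Hall--Littlewood measures and Fredholm Pfaffians, and connects them by means of the bijection of \cite{IMS23} and the free boundary Schur process.

We keep the six-vertex model, but we do not take the limit of an exact formula for the current. We bound the law of the current on both sides by a single explicit determinant that does not depend on the asymmetry.

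\subsection*{The current in half-line ASEP}
Fix $t\in[0,1)$. Each site of $\Z_{>0}$ holds at most one particle. A particle attempts a step to the right at rate $1$ and a step to the left at rate $t$, and the attempt succeeds if the target is an empty site of $\Z_{>0}$. In addition, site $1$ is filled at rate $1/2$ when empty, and emptied at rate $t/2$ when occupied. All sites are empty at time $0$. The current $N(\tau)$ is the number of particles present at time $\tau$.

\begin{theoremintro}[{\cite[Theorem A]{BBCW18}}]\label{th:main}
For every $t\in[0,1)$ and $s\in\R$,
\[
\lim_{T\to\infty}\PP\left(\frac{\frac T4-N\big(\frac{T}{1-t}\big)}{2^{-4/3}T^{1/3}}\leq s\right)=F_{\rm GOE}(s).
\]
\end{theoremintro}

Here $F_{\rm GOE}$ is the Tracy--Widom GOE distribution function \cite{TW96}. We use it in the form found by Sasamoto \cite{Sas05} and established by Ferrari and Spohn \cite[Proposition 1]{FS05}:
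\begin{equation}\label{eq:GOE}
F_{\rm GOE}(s)=\sum_{l\geq0}\frac{(-1)^l}{l!}\int_{(0,\infty)^l}\det\big(\Ai(s+x_i+x_j)\big)_{i,j=1}^l\,\mathrm dx_1\cdots\mathrm dx_l .
\end{equation}
Apart from this description of the limit law, we rely only on textbook facts. In particular the case $t=0$ is not assumed. The weakly asymmetric limit to the KPZ equation, also studied in \cite{BBCW18}, is not considered here.

\subsection*{Comparison with a determinant}
For $T>0$ define numbers $g_k$, $k\in\Z$, which vanish for $k<0$, and determinants $D_T(m)$, $m\geq1$, by
\begin{equation}\label{eq:defD}
\sum_{k\geq0}g_kz^k=\exp\Big(-\frac T2\,\frac{1-z}{1+z}\Big),\qquad
D_T(m)=\det\big(\delta_{ij}-g_{2m-2-i-j}\big)_{i,j=0}^{2m-2}.
\end{equation}

\begin{theoremintro}\label{th:comparison}
Let $C_t=\sum_{r\geq0}t^{2r+1}/(1-t^{2r+1})$. For every $t\in[0,1)$, $T>0$ and integers $m>k\geq0$,
\[
D_T(m)\ \leq\ \PP\Big(N\big(\tfrac{T}{1-t}\big)\geq 2m-1\Big)\ \leq\ D_T(m-k)+\frac{C_t}{k+1}.
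\]
\end{theoremintro}

For $t=0$ and $k=0$ the two bounds coincide. Thus the theorem compares ASEP at time $T/(1-t)$ with TASEP at time $T$, with an error that is uniform in $T$. Theorem~\ref{th:main} follows because the rescaled coefficients $g_k$ converge to the Airy function, so that the expansion of $D_T(m)$ in principal minors converges term by term to \eqref{eq:GOE}.

\subsection*{Origin of the ingredients}
The six-vertex model of Section~\ref{sec:6v}, its limit to ASEP and the identity of Proposition~\ref{prop:identity} are from \cite{BBCW18}; we prove what we need of them. Our proof of the identity follows the method of Korepin and Izergin \cite{Kor82, Ize87}, which Kuperberg \cite{Kup02} applied to this domain. The Pfaffian that it produces appears in \cite{BWZJ15, WZJ16}. Aggarwal, Borodin and Wheeler \cite[Appendix C]{ABW23} passed in the same way from the six-vertex model in a full quadrant to Schur measures, and \cite{GdGMW23} evaluates half-quadrant partition functions by interpolation.

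The idea that such an identity lets one transfer limit theorems from the edge of a Schur measure is due to Borodin \cite{Bor18}, and a half-space version of it is suggested in a remark of \cite[Section 2]{BBCW18}. We implement it by an explicit coupling (Proposition~\ref{prop:coupling}), which we have not seen elsewhere, although the algebra behind it resembles the factorization of $q$-rook polynomials \cite{GR86}. Determinants related to $D_T(m)$ occur for symmetrized last passage percolation \cite{BR01} and for the Laguerre orthogonal ensemble \cite{NR17}, and \eqref{eq:GOE} is obtained as a limit of finite determinants in \cite{NR17, BZ17}. Here the determinant is identified by a second use of the same interpolation lemma.

\subsection*{Outline of the paper}
In Section~\ref{sec:6v} we define the six-vertex model and characterize the law of its number of particles. In Section~\ref{sec:schur} we couple this number with a statistic of the Pfaffian Schur measure, and compute the law of that statistic. Section~\ref{sec:ASEP} passes to continuous time and proves Theorem~\ref{th:comparison}. Section~\ref{sec:limit} proves Theorem~\ref{th:main}.

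\section{The half-quadrant six-vertex model}\label{sec:6v}

\subsection{Definition of the model}
We add an auxiliary site $0$. Let $\Omega$ be the set of configurations $\eta\in\{0,1\}^{\Z_{\geq0}}$ with a finite number $|\eta|$ of particles. Operators act on the right on finite linear combinations of vectors $\bra{\eta}$, so products are read from left to right.

Let $\flip$ be the operator replacing $\eta_0$ by $1-\eta_0$. For $i\geq1$, let $L_i$ be the ASEP generator of the bond $(i-1,i)$. It acts on these two sites by
\[
\bra{00}L_i=\bra{11}L_i=0,\qquad \bra{10}L_i=\bra{d},\qquad \bra{01}L_i=-t\bra{d},\qquad\text{where }\bra{d}=\bra{01}-\bra{10}.
\]
Set
\[
R_i(x)=1+c(x)L_i,\qquad c(x)=\frac{1-x}{1-tx}.
\]
This is a stochastic matrix when $x\in[0,1]$.

\begin{definition}
For $a_1,\dots,a_n\in[0,1)$, let $\mu_n$ be the probability measure on $\Omega$ given by
\[
\mu_n=\bra{\varnothing}S_1\cdots S_n,\qquad S_k=R_{k-1}(a_1a_k)R_{k-2}(a_2a_k)\cdots R_1(a_{k-1}a_k)\,\flip .
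\]
Under $\mu_n$ the sites $n,n+1,\dots$ are empty and $|\eta|$ has the parity of $n$. For even $n\geq0$ we write $M_n=|\eta|/2$.
\end{definition}

After exchanging paths and holes, $S_k$ is the $k$-th row of the half-quadrant model of \cite{BBCW18}. We will not need the path picture.

\begin{lemma}\label{lem:YB}
The operator $R_i(x)$ commutes with $R_j(y)$ if $|i-j|\geq2$, and with $\flip$ if $i\geq2$. The operator $R_1(x)$ commutes with $\flip R_1(y)\flip$. If $|i-j|=1$, then the Yang--Baxter equation holds:
\begin{equation}\label{eq:YB}
R_i(x)R_j(xy)R_i(y)=R_j(y)R_i(xy)R_j(x).
\end{equation}
\end{lemma}

\begin{proof}
Operators on disjoint sets of sites commute. The second claim follows from $L_1\flip L_1=0$, which holds because $\bra{d}\flip=\bra{11}-\bra{00}$.

We have $L_i^2=-(1+t)L_i$, and on the sites $i-1,i,i+1$,
\[
\bra{d0}L_{i+1}=\bra{0d},\qquad \bra{0d}L_i=t\bra{d0},\qquad \bra{1d}L_i=\bra{d1},\qquad \bra{d1}L_{i+1}=t\bra{1d}.
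\]
Hence $L_iL_jL_i=tL_i$ for $|i-j|=1$. With $\alpha=c(x)$, $\beta=c(xy)$ and $\gamma=c(y)$, the difference of the two sides of \eqref{eq:YB} is therefore $L_i-L_j$ times
\[
\alpha+\gamma-(1+t)\alpha\gamma+t\alpha\beta\gamma-\beta
=\frac{(1-\beta)(1-t\alpha)(1-t\gamma)-(1-t\beta)(1-\alpha)(1-\gamma)}{1-t}.
\]
This vanishes because $c$ is an involution, so that $c(\beta)=xy=c(\alpha)c(\gamma)$.
\end{proof}

\subsection{Characterization by interpolation}
For even $n\geq2$, let $\mathcal A_n(t)$ be the vector space of symmetric rational functions $G(a_1,\dots,a_n)$ such that $G\prod_{i<j}(1-ta_ia_j)$ is a polynomial of degree at most $n-1$ in each variable. We say that $G$ \emph{reduces to} a function $G'$ of $n-2$ variables if
\[
G(a,a^{-1},a_3,\dots,a_n)=G'(a_3,\dots,a_n).
\]

\begin{lemma}\label{lem:unique}
Two elements of $\mathcal A_n(t)$ that reduce to the same function and agree at the origin are equal.
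\end{lemma}

\begin{proof}
Multiply their difference by $\prod_{i<j}(1-ta_ia_j)$. The resulting polynomial is divisible by $1-a_1a_2$, hence by symmetry by $\prod_{i<j}(1-a_ia_j)$. This product has degree $n-1$ in each variable, so the quotient is a constant. Evaluation at the origin shows that the constant is $0$.
\end{proof}

\begin{proposition}\label{prop:6v}
For any function $\phi$ and even $n\geq2$, the expectation $\EE[\phi(M_n)]$ belongs to $\mathcal A_n(t)$, reduces to $\EE[\phi(M_{n-2})]$, and equals $\phi(n/2)$ at the origin.
\end{proposition}

\begin{proof}
\emph{Degree.} Each product $a_ia_j$ with $i<j$ is the argument of exactly one factor of $\mu_n$, and $(1-tx)R_k(x)$ is affine in $x$.

\emph{Origin.} Since $\bra{10}R_i(0)=\bra{01}$, the operator $S_k$ shifts the block of particles on $0,\dots,k-2$ by one step and then fills site $0$. Thus $|\eta|=n$.

\emph{Reduction.} If $a_1a_2=1$, then $S_1S_2=\flip R_1(1)\flip=1$, so $\mu_2=\mu_0$. Suppose that $k\geq3$ and $\mu_{k-1}=\mu_{k-3}(a_3,\dots,a_{k-1})$. The first two factors of $S_k$ act on the sites $k-3,k-2,k-1$, which are empty, and the other factors form $S_{k-2}(a_3,\dots,a_k)$. By induction, $\mu_n=\mu_{n-2}(a_3,\dots,a_n)$.

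\emph{Symmetry.} Fix $1\leq k<n$, put $x=a_k/a_{k+1}$, and let a tilde denote the exchange of $a_k$ and $a_{k+1}$. We claim the following identities of rational functions:
\begin{equation}\label{eq:train}
R_k(x)S_kS_{k+1}=\tilde S_k\tilde S_{k+1}R_1(x),\qquad R_{l-k-1}(x)S_l=\tilde S_lR_{l-k}(x)\quad(l\geq k+2).
\end{equation}
For the first, reorder commuting factors to write
\[
S_kS_{k+1}=\prod_{i=1}^{k-1}\Big[R_{k-i}(a_ia_k)R_{k-i+1}(a_ia_{k+1})\Big]\cdot\flip R_1(a_ka_{k+1})\flip,
\]
with $i$ increasing from left to right. By \eqref{eq:YB}, moving $R_{k-i+1}(x)$ across the $i$-th bracket turns it into $R_{k-i}(x)$ and exchanges $a_k$ and $a_{k+1}$ in the bracket. In the end we obtain $R_1(x)$, which commutes with $\flip R_1(a_ka_{k+1})\flip$. For the second identity, commute $R_{l-k-1}(x)$ up to the pair $R_{l-k}(a_ka_l)R_{l-k-1}(a_{k+1}a_l)$, apply \eqref{eq:YB}, and commute the resulting $R_{l-k}(x)$ to the end.

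The sites $k-1$ and $k$ are empty under $\mu_{k-1}$, so $\mu_{k-1}=\mu_{k-1}R_k(x)$. Now \eqref{eq:train} gives $\mu_n=\tilde\mu_nR_{n-k}(x)$. The operator $R_{n-k}(x)$ conserves $|\eta|$ and has row sums $1$, so $|\eta|$ has the same law under $\mu_n$ and $\tilde\mu_n$.
\end{proof}

\section{Comparison with the Pfaffian Schur measure}\label{sec:schur}

\subsection{Definition of the measure}
Let $n=2p$. In this section $J=\{j_1<\dots<j_p\}$ ranges over the subsets of $\Z_{\geq0}$ with $j_{i+1}\geq j_i+2$ for all $i$. With $v_j=(a_1^j,\dots,a_n^j)\in\R^n$, put
\[
s_J=\frac{\det(v_{j_1},v_{j_1+1},\dots,v_{j_p},v_{j_p+1})}{\prod_{i<k}(a_k-a_i)},\qquad w_n(J)=s_J\prod_{i<k}(1-a_ia_k).
\]
The $s_J$ are the Schur polynomials of the partitions with even columns. In particular they have nonnegative coefficients, so $w_n(J)\geq0$ on $[0,1)^n$. At the origin, $w_n$ is the point mass at $\{0,2,\dots,n-2\}$. For a power series $\Psi(x)=\sum_j\psi_jx^j$ with bounded coefficients, let
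\[
Z_n[\Psi]=\sum_Jw_n(J)\prod_{j\in J}(1+\psi_j),\qquad Z_0[\Psi]=1.
\]

\begin{lemma}\label{lem:Z}
Let $n\geq2$ be even. If $\Psi(x)=-u/(1-tx)$ with $u\in\R$ and $t\in(0,1)$, then $Z_n[\Psi]\in\mathcal A_n(t)$. If $\Psi$ is a polynomial of degree at most $n-2$, then $Z_n[\Psi]\in\mathcal A_n(0)$. In both cases $Z_n[\Psi]$ reduces to $Z_{n-2}[\Psi]$.
\end{lemma}

\begin{proof}
Let the $a_i\in[0,1)$ be distinct. In the exterior algebra of $\R^n$ we have the absolutely convergent sum
\[
\sum_{j\geq0}(1+\psi_j)\,v_j\wedge v_{j+1}=\sum_{i<k}A_{ik}\,e_i\wedge e_k,\qquad
A_{ik}=(a_k-a_i)\Big(\frac1{1-a_ia_k}+\Psi(a_ia_k)\Big).
\]
Taking $p$-th powers and dividing by $p!$ gives
\begin{equation}\label{eq:Pf}
Z_n[\Psi]=\prod_{i<k}\frac{1-a_ia_k}{a_k-a_i}\cdot\Pf(A).
\end{equation}
As $s_J$ is nondecreasing in each variable, the series $Z_n[\Psi]$ converges locally uniformly on $[0,1)^n$. So \eqref{eq:Pf} extends by continuity to coinciding parameters.

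The Pfaffian is antisymmetric in the $a_i$, and each of its terms contains a given entry at most once. Hence \eqref{eq:Pf} is a symmetric polynomial in the second case, and becomes one on multiplication by $\prod_{i<k}(1-ta_ia_k)$ in the first. The Pfaffian is linear in the entries $A_{1k}$. As $a_1\to\infty$, these are $O(1)$ in the first case and $O(a_1^{n-1})$ in the second, while the prefactor in \eqref{eq:Pf} is $O(1)$. This gives the degree bounds.

As $a_1a_2\to1$, only the terms of the Pfaffian containing $A_{12}$ contribute to \eqref{eq:Pf}. They sum to $A_{12}\Pf(A_{ik})_{i,k\geq3}$. The reduction follows, since
\[
\frac{1-a_1a_2}{a_2-a_1}A_{12}\to1,\qquad \frac{(1-a_1a_k)(1-a_2a_k)}{(a_k-a_1)(a_k-a_2)}\to1\quad(k\geq3).\qedhere
\]
\end{proof}

By Lemmas \ref{lem:unique} and \ref{lem:Z} and induction, $Z_n[0]=1$. Thus $w_n$ is a probability measure; it is a Pfaffian Schur measure \cite{BR01, BR05}. From now on $J$ is random with law $w_n$, which does not depend on $t$. Write $(u;t^2)_k=\prod_{i=0}^{k-1}(1-ut^{2i})$.

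\begin{proposition}\label{prop:identity}
For $t\in(0,1)$, $u\in\R$ and even $n$,
\[
\EE\big[(u;t^2)_{M_n}\big]=\EE\Big[\prod_{j\in J}(1-ut^j)\Big].
\]
\end{proposition}

\begin{proof}
The right-hand side is $Z_n[\Psi]$ with $\Psi(x)=-u/(1-tx)$. Both sides equal $1$ for $n=0$, and both equal $(u;t^2)_{n/2}$ at the origin. By Proposition~\ref{prop:6v} and Lemma~\ref{lem:Z}, we may apply Lemma~\ref{lem:unique} inductively.
\end{proof}

\subsection{A coupling}
Let $B_n$ be the largest $m\geq0$ such that $J$ contains the $m$ numbers $0,2,\dots,2m-2$. Thus $j_i=2i-2$ for $i\leq B_n$, and $j_i\geq2i-1$ for $i>B_n$.

\begin{proposition}\label{prop:coupling}
For $t\in[0,1)$ and even $n$, the variables $M_n$ and $B_n$ can be coupled so that $M_n\geq B_n$ and $\EE[M_n-B_n]\leq C_t$.
\end{proposition}

\begin{proof}
Given $J$, perform $p$ trials in succession. Let $K_i$ count the successes among the first $i$ of them, and let trial $i$ succeed with conditional probability $t^{j_i-2K_{i-1}}$, where $0^0=1$. This makes sense because $j_i\geq2(i-1)\geq2K_{i-1}$. The identity
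\[
t^{j-2k}(u;t^2)_{k+1}+(1-t^{j-2k})(u;t^2)_k=(1-ut^j)(u;t^2)_k
\]
shows that $\EE[(u;t^2)_{K_p}\mid J]=\prod_{j\in J}(1-ut^j)$. For $t>0$ the polynomials $(u;t^2)_k$ have distinct degrees in $u$, so Proposition~\ref{prop:identity} implies that $K_p$ has the law of $M_n$. Both laws are continuous in $t$, so this holds for $t=0$ as well.

The first $B_n$ trials succeed with probability one, so $K_p\geq B_n$. Consider a trial $i>B_n$ preceded by exactly $r$ failures. Then $K_{i-1}=i-1-r$, and the trial succeeds with probability at most $t^{2r+1}$. For fixed $r$ such trials are consecutive and stop at the next failure. The probability that at least $l$ of them succeed is therefore at most $t^{(2r+1)l}$. Summing over $l\geq1$ and $r\geq0$ gives $\EE[K_p-B_n]\leq C_t$.
\end{proof}

\subsection{A determinantal formula}
Define $f_k$, with $f_k=0$ for $k<0$, by
\[
f(z)=\sum_{k\geq0}f_kz^k=\frac{P(z)}{Q(z)},\qquad P(z)=\prod_{i=1}^n(z+a_i),\qquad Q(z)=\prod_{i=1}^n(1+a_iz).
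\]

\begin{proposition}\label{prop:hankel}
For $m\geq1$ and even $n\geq2m-2$,
\begin{equation}\label{eq:hankel}
\PP(B_n\geq m)=\det\big(\delta_{ij}-f_{2m-2-i-j}\big)_{i,j=0}^{2m-2}.
\end{equation}
\end{proposition}

\begin{proof}
On the space $\R[z]/(z^{2m-1})$, regard $f$, $P$ and $Q$ as multiplication operators, and let $\rho$ be the reversal $z^j\mapsto z^{2m-2-j}$. In this proof operators act on the left. The matrix of $\rho f$ is $(f_{2m-2-i-j})$, and that of $Q$ is unitriangular. Hence the right-hand side of \eqref{eq:hankel} is
\[
\det(1-\rho f)=\det(Q-\rho P).
\]
We fix $m$ and use induction on $n$. For $n=2m-2$ both sides of \eqref{eq:hankel} vanish: $B_n\leq m-1$, and $Q-\rho P$ annihilates the constant $1$ because $Q$ is the reversal of $P$.

Let $n\geq2m$. The matrix $Q-\rho P$ has size $2m-1\leq n-1$, and its entries are symmetric in the $a_i$ and affine in each of them. So the right-hand side belongs to $\mathcal A_n(0)$. It reduces to its analogue for $n-2$, since the factors with $i=1,2$ cancel from $P/Q$ when $a_1a_2=1$. It equals $1$ at the origin, where $f=z^n$ acts as $0$.

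The left-hand side is the coefficient of $\psi_0\psi_2\cdots\psi_{2m-2}$ in $Z_n\big[\sum_{j\leq2m-2}\psi_jx^j\big]$. By Lemma~\ref{lem:Z}, it too belongs to $\mathcal A_n(0)$ and reduces to its analogue for $n-2$. It equals $1$ at the origin, where $B_n=n/2$. Lemma~\ref{lem:unique} completes the induction.
\end{proof}

\section{The limit to half-line ASEP}\label{sec:ASEP}

Fix $T>0$ and $\tau=T/(1-t)$. We let $n\to\infty$ along even integers, with
\[
a_1=\dots=a_n=a=e^{-T/(2n)}.
\]
Then $\e=c(a^2)$ satisfies $n\e\to\tau$.

\begin{proposition}\label{prop:ASEP}
Under this scaling, $M_n$ converges in distribution to $\lceil N(\tau)/2\rceil$.
\end{proposition}

\begin{proof}
We have $\mu_n=\bra{\varnothing}S^n$, where $S=\cdots(1+\e L_2)(1+\e L_1)\flip$; on any given configuration, all but finitely many of these factors act trivially. For each $\eta$, the vector $\bra{\eta}S^2$ is a polynomial in $\e$, and
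\[
\bra{\eta}S^2=\bra{\eta}(1+2\e\mathcal L)+O(\e^2),\qquad
\mathcal L=\tfrac12\big(L_1+\flip L_1\flip\big)+\sum_{i\geq2}L_i .
\]
The first term of the Markov generator $\mathcal L$ flips $\eta_0$ and $\eta_1$ together. Whatever $\eta_0$ is, it does so at rate $1/2$ if $\eta_1=0$ and at rate $t/2$ if $\eta_1=1$. Therefore the chain $\eta(\cdot)$ generated by $\mathcal L$ and started from $\varnothing$ is half-line ASEP on the sites of $\Z_{>0}$. Since $|\eta(\tau)|$ is even, it equals $2\lceil N(\tau)/2\rceil$. The chain does not explode, because particles enter at a bounded rate and each of them jumps at a bounded rate.

For a finite set $\Lambda\subset\Omega$ containing $\varnothing$ and a configuration $\xi$, let the subscript $\Lambda$ denote the restriction of a matrix to $\Lambda\times\Lambda$. Then
\[
\mu_n(\xi)\geq\big((S^2)_\Lambda\big)^{n/2}(\varnothing,\xi)\xrightarrow[n\to\infty]{}e^{\tau\mathcal L_\Lambda}(\varnothing,\xi).
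\]
The limit is the probability that the chain stays in $\Lambda$ up to time $\tau$ and ends at $\xi$. Letting $\Lambda$ increase to $\Omega$, we get $\liminf_n\mu_n(\xi)\geq\PP(\eta(\tau)=\xi)$ for every $\xi$. For probability measures on a countable set, this implies convergence in total variation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:comparison}]
Proposition~\ref{prop:coupling} and Markov's inequality give
\[
\PP(B_n\geq m)\leq\PP(M_n\geq m)\leq\PP(B_n\geq m-k)+\frac{C_t}{k+1}.
\]
By Proposition~\ref{prop:ASEP}, the middle term converges to $\PP(N(\tau)\geq2m-1)$. Locally uniformly in $|z|<1$,
\[
f(z)=\Big(1-\frac{(1-a)(1-z)}{1+az}\Big)^n\xrightarrow[n\to\infty]{}\exp\Big(-\frac T2\,\frac{1-z}{1+z}\Big).
\]
Hence $f_j\to g_j$ for every $j$. By Proposition~\ref{prop:hankel}, the other two probabilities converge to $D_T(m)$ and $D_T(m-k)$.
\end{proof}

\section{Large time asymptotics of the current}\label{sec:limit}

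Put $\sigma=2^{-4/3}T^{1/3}$, so that $T=16\sigma^3$, and assume $\sigma\geq1$.

\begin{lemma}\label{lem:airy}
Write an integer $k$ as $k=T/4-\sigma x$. Then $|\sigma g_k|\leq Ce^{-x}$ for an absolute constant $C$. If $T\to\infty$ and $x\to x_0\in\R$, then $\sigma g_k\to\Ai(x_0)$.
\end{lemma}

\begin{proof}
Apply Cauchy's formula to \eqref{eq:defD} on the circle $z=e^{-\zeta/\sigma}$, where $\zeta=1+\I y$ and $|y|\leq\pi\sigma$. For every $k\in\Z$,
\[
\sigma g_k=\frac1{2\pi}\int_{-\pi\sigma}^{\pi\sigma}e^{\Phi(\zeta)-x\zeta}\,\mathrm dy,\qquad
\Phi(\zeta)=4\sigma^2\zeta-8\sigma^3\tanh\frac{\zeta}{2\sigma}.
\]
For $0<\delta\leq1$ and $|\theta|\leq\pi$ we have
\[
\Real\tanh\frac{\delta+\I\theta}{2}-\tanh\frac\delta2
=\frac{\sinh\delta\,(1-\cos\theta)}{(\cosh\delta+\cos\theta)(\cosh\delta+1)}\geq\frac{\delta\theta^2}{40},
\]
since $1-\cos\theta\geq\theta^2/5$ and the denominator is less than $8$. Take $\delta=1/\sigma$ and $\theta=y/\sigma$, and use $\tanh v\geq v-v^3/3$ for $v\geq0$. This gives
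\[
\Real\Phi(1+\I y)\leq\Phi(1)-\frac{y^2}5\leq\frac13-\frac{y^2}5,
\]
which proves the bound. As $\sigma\to\infty$ we have $\Phi(\zeta)\to\zeta^3/3$ pointwise. By dominated convergence,
\[
\sigma g_k\to\frac1{2\pi}\int_\R e^{\zeta^3/3-x_0\zeta}\,\mathrm dy=\Ai(x_0).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:limit}
If $T\to\infty$ and $2m=T/4-\sigma s+o(\sigma)$, then $D_T(m)\to F_{\rm GOE}(s)$.
\end{proposition}

\begin{proof}
For $x,y>0$ let $\mathsf K_T(x,y)=\sigma g_{2m-2-\lfloor\sigma x\rfloor-\lfloor\sigma y\rfloor}$. Since $g_k=0$ for $k<0$, the expansion of $D_T(m)$ in principal minors reads
\[
D_T(m)=\sum_{l\geq0}\frac{(-1)^l}{l!}\int_{(0,\infty)^l}\det\big(\mathsf K_T(x_i,x_j)\big)_{i,j=1}^l\,\mathrm dx_1\cdots\mathrm dx_l .
\]
By Lemma~\ref{lem:airy}, $\mathsf K_T(x,y)\to\Ai(s+x+y)$ pointwise, and $|\mathsf K_T(x,y)|\leq C'e^{-x-y}$ for large $T$, with $C'$ independent of $T$. Hadamard's inequality bounds the $l$-th integrand by $l^{l/2}(C')^le^{-2(x_1+\dots+x_l)}$. Since $\sum_l l^{l/2}(C')^l/l!<\infty$, dominated convergence shows that the series tends to \eqref{eq:GOE}.
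\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $m$ be the integer with $2m-1\leq T/4-\sigma s<2m+1$, and let $k=\lfloor\sqrt{C_t\sigma}\rfloor$. For large $T$ we have $m>k$, and Theorem~\ref{th:comparison} gives
\[
D_T(m+1)\ \leq\ \PP\Big(N\big(\tfrac T{1-t}\big)\geq\tfrac T4-\sigma s\Big)\ \leq\ D_T(m-k)+\sqrt{C_t/\sigma}.
\]
Since $k=o(\sigma)$, both bounds converge to $F_{\rm GOE}(s)$ by Proposition~\ref{prop:limit}.
\end{proof}

\begin{remark}
The last proof uses only that $C_t/\sigma\to0$. Theorem~\ref{th:main} therefore remains true when $t$ depends on $T$ and tends to $1$, provided that $C_t=o(T^{1/3})$.
\end{remark}

\end{document}
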